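\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{main}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Col}{\mathrm{Col}}

\begin{document}

\title{Matching and runs of equal height for the Collatz map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We say that two integers match under the Collatz map if their orbits meet after the same number of odd steps and the same number of even steps. We prove that $n$ and $n+1$ match for a set of integers $n$ of natural density one, which confirms a conjecture of Gao from 1993. The proportion of pairs that have not matched after $m$ steps is asymptotic to a constant multiple of $m^{-1/2}$. For an interval $\{n,\ldots,n+H\}$ we show that this proportion has the exact order $\min\{1,m^{-1/2}\log(H+1)\}$. It follows that almost every $n\le N$ starts a run of $H$ integers of the same height whenever $\log H=o(\sqrt{\log N})$.
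\end{abstract}

\section{Introduction}

The Collatz function $\Col$ sends an odd integer $n$ to $3n+1$ and an even one to $n/2$. The {\em height} $h(n)$ of $n\ge1$ is the least $k\ge0$ with $\Col^k(n)=1$, and $h(n)=\infty$ if there is no such $k$. The $3x+1$ conjecture says that all heights are finite; see \cite{Lag85} for background and \cite{Tao22} for a result on almost all orbits. Tables of $h$ show that neighbouring integers often have the same height. For example, $98,\ldots,102$ all have height 25. The reason is that nearby orbits run into each other, as in $\Col^3(8k+4)=\Col^3(8k+5)$. Garner \cite{Gar85} described infinite families of such pairs and proposed a classification of them, which Elia and Tucker \cite{ET15} disproved. Gao \cite{Gao93} found a run of 35654 integers of the same height and conjectured that the set
\[ \mathcal G=\{n\ge1 \,:\, \Col^k(n)=\Col^k(n+1)\text{ for some }k\le\log_2n\} \]
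has natural density one. He obtained the lower bound $0.389$. (We follow the formulation in \cite{Lag03}.) The earlier bounds that we know of come from listing residue classes on which the orbits merge, and to our knowledge the conjecture has remained open.

\vskip .2cm
We treat this question as a matching problem. Let $\Z_2$ be the ring of 2-adic integers and define $T:\Z_2\to\Z_2$ by
\[ T(x)=\begin{cases} x/2, & \text{if $x$ is even},\\ (3x+1)/2, & \text{if $x$ is odd}.\end{cases}\]
Let $\varepsilon_n(x)\in\{0,1\}$ be the parity of $T^n(x)$ and put $a_m(x)=\sum_{n<m}\varepsilon_n(x)$. The branch of $T^m$ at $x$ has slope $3^{a_m(x)}/2^m$, and $T^m(x)=\Col^{m+a_m(x)}(x)$. We say that $x$ and $y$ {\em match at time $m$} if
\begin{equation}\label{q:match}
T^m(x)=T^m(y)\quad\text{and}\quad a_m(x)=a_m(y),
\end{equation}
so if the orbits meet and the slopes agree. They then match at all later times. The least such $m$ is the {\em matching index}.

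\vskip .2cm
For interval maps, matching is the same requirement on the two orbits that start at a discontinuity. It has been studied for generalised $\beta$-transformations \cite{BCK17,DH24} and for interval translation maps \cite{DSS24}, among others. Our starting point is the argument of Dajani and Kalle \cite{DK17} for symmetric doubling maps. They follow the relation between the two orbits, rather than the orbits themselves, and show that it takes only two forms. The digits of a typical parameter behave like coin tosses, and so they eventually produce a block that forces matching. For $T$ the relation between two orbits takes infinitely many forms, but it is again driven by coin tosses, and we show that it is recurrent. This gives our first result.

\begin{main}\label{t:ae}
Outside a closed set of Haar measure zero and Hausdorff dimension one, $\Z_2$ is a disjoint union of residue classes, on each of which $x$ and $x+1$ match with a constant matching index. In particular, $\mathcal G$ has natural density one.
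\end{main}

Whether $x$ and $x+d$ match at time $m$ depends only on $x$ modulo $2^m$. Let $p_m(d)$ be the proportion of residue classes for which they do not.

\begin{main}\label{t:asymp}
For each integer $d\ge1$ there is a constant $\kappa_d\in[1,\infty)$ such that
\[ p_m(d)\sim\frac{2\kappa_d}{\sqrt{\pi m}}\qquad\text{as } m\to\infty. \]
Here $\kappa_d$ is the expected number of times that the sequence $(a_n(x+d)-a_n(x))_{n\ge0}$ moves away from 0, for Haar random $x$.
\end{main}

Next we consider whole intervals of integers. Let $Q_m(H)$ be the proportion of classes $x$ modulo $2^m$ for which $x,x+1,\ldots,x+H$ do not all match at time $m$.

\begin{main}\label{t:interval}
There is an absolute constant $C$ such that for all $m,H\ge1$, with $L=\log_2(H+1)$,
\[ \frac1C\min\Big\{1,\frac L{\sqrt m}\Big\}\le Q_m(H)\le C\min\Big\{1,\frac L{\sqrt m}\Big\}. \]
Moreover, $Q_m(H)\to1$ as $L/\sqrt m\to\infty$.
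\end{main}

For heights this has the following consequence.

\begin{main}\label{t:height}
There is an absolute constant $C$ such that for all $N\ge2$ and $H\ge1$,
\[ \#\{n\le N \,:\, h\text{ is not constant on }\{n,\ldots,n+H\}\}\le C\,\frac{N\log(H+1)}{\sqrt{\log N}}. \]
For every $H$ there are also infinitely many $n$ with $h(n)=\cdots=h(n+H)<\infty$.
\end{main}

All four results are unconditional. The first part of Theorem~\ref{t:height} allows the common height to be infinite, so it does not say that almost all integers reach 1. The lower bounds in Theorems~\ref{t:asymp} and \ref{t:interval} concern matching within $m$ steps, and we do not obtain a lower bound for the number of $n\le N$ with $h(n)\ne h(n+1)$.

\vskip .2cm
The affine relation between two Collatz orbits is implicit in \cite{Gar85,Gao93}. We control it with a drift function, a standard device for Markov chains \cite{MT09}. For Theorem~\ref{t:asymp} we also need that two orbits that have not yet matched have different parities about half of the time. We derive this from a 2-adic form of C\'ordoba's Kakeya maximal inequality \cite{Cor77}.

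\vskip .2cm
Section 2 describes the relation between two orbits as a Markov chain and proves Theorem~\ref{t:ae}. Section 3 studies the frequency of equal parities and proves Theorem~\ref{t:asymp}. Theorems~\ref{t:interval} and \ref{t:height} are proved in Sections 4 and 5. Appendix A contains the maximal inequality.

\section{First results on matching}

\subsection{Preliminaries on parity sequences}
Write $\Pp$ for the Haar probability measure on $\Z_2$, $\E$ for the corresponding expectation and $v_2$ for the 2-adic valuation. Let $\F_n$ be the $\sigma$-algebra generated by the residue classes modulo $2^n$. A set in $\F_n$ meets $\mathbb N$ in a set whose natural density is its Haar measure. The letter $C$ denotes absolute constants, which may change from line to line.

We use the following result of Terras \cite{Ter76} and Everett \cite{Eve77}; see also \cite{Lag85}.

\begin{lemma}\label{l:terras}
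The map $x\mapsto(\varepsilon_0(x),\ldots,\varepsilon_{n-1}(x))$ induces a bijection from $\Z/2^n\Z$ to $\{0,1\}^n$, and
\begin{equation}\label{q:terras}
T^n(x+2^nq)=T^n(x)+3^{a_n(x)}q\qquad\text{for all }x,q\in\Z_2.
\end{equation}
\end{lemma}

By \eqref{q:terras}, the conditional law of $T^n(x)$ given $\F_n$ is $\Pp$. The same is true for $T^n(3^jx+c)$ with $j\ge0$ and $c\in\Z$, because $x\mapsto3^jx+c$ preserves $\Pp$ and permutes the classes modulo $2^n$.

\subsection{The relation between two orbits}
Fix $j\ge0$ and $c\in\Z$. Let $x$ have law $\Pp$ and put $y=3^jx+c$.

\begin{prop}\label{p:chain}
The points $T^n(x)$ and $T^n(y)$ can be labelled $X_n$ and $Y_n$ in such a way that
\[ Y_n=3^{j_n}X_n+c_n,\qquad j_n=|j+a_n(y)-a_n(x)|,\qquad c_n\in\Z, \]
where the labelling and $(j_n,c_n)$ are $\F_n$-measurable. The sequence $(j_n,c_n)_{n\ge0}$ is a Markov chain starting at $(j,c)$. Given $\F_n$, it makes one of the following two moves, each with probability $\frac12$:
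\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{current state }(j,c) & X_n\text{ even} & X_n\text{ odd}\\ \hline
c\text{ even} & \big(j,\frac c2\big) & \big(j,\frac{3c+1-3^j}2\big)\\
c\text{ odd},\ j\ge1 & \big(j+1,\frac{3c+1}2\big) & \big(j-1,\frac{c-3^{j-1}}2\big)\\
c\text{ odd},\ j=0 & \big(1,\frac{1+3c}2\big) & \big(1,\frac{1-3c}2\big)
\end{array}
\]
\end{prop}

\begin{proof}
Start with $X_0=x$ and $Y_0=y$. Suppose that $Y=3^jX+c$. Then $X$ and $Y$ have the same parity if and only if $c$ is even. If $X$ is even, then $X=2T(X)$, and
\[ T(Y)=3^jT(X)+\frac c2\quad\text{for even }c,\qquad T(Y)=3^{j+1}T(X)+\frac{3c+1}2\quad\text{for odd }c. \]
If $X$ is odd, then $3X=2T(X)-1$, and
\[ T(Y)=3^jT(X)+\frac{3c+1-3^j}2\quad\text{for even }c,\qquad T(Y)=3^{j-1}T(X)+\frac{c-3^{j-1}}2\quad\text{for odd }c. \]
We keep the labels, except when $j=0$ and both $c$ and $X$ are odd. In that case we exchange them and apply the second formula to $X=Y-c$, where $Y$ is even. This gives the table and the formula for $j_n$. Finally, given $\F_n$, the point $X_n$ has law $\Pp$, so it is even with probability $\frac12$.
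\end{proof}

\begin{defn}
We call $j_n$ the {\em level} at time $n$. An {\em excursion} is a maximal run of consecutive times at which the level is positive. We put
\[ \sigma=\inf\{n\ge0\,:\,j_n=0\}\quad\text{and}\quad\tau=\inf\{n\ge0\,:\,(j_n,c_n)=(0,0)\}. \]
\end{defn}

The state $(0,0)$ is absorbing. If the chain starts at $(0,d)$, then $\tau$ is the matching index of $x$ and $x+d$, so $p_m(d)=\Pp(\tau>m)$.

\begin{ex}
For $x\equiv4\pmod8$ and $y=x+1$ the chain follows the path $(0,1)\to(1,2)\to(1,1)\to(0,0)$. This is the pair $8k+4$, $8k+5$ from the introduction.
\end{ex}

\begin{lemma}\label{l:reach}
From every state $(0,c)$ the chain reaches $(0,0)$ with positive probability.
\end{lemma}

\begin{proof}
We use induction on $|c|$. If $c\ne0$ is even, the chain can move to $(0,c/2)$. If $c$ is odd, it can move to $(1,b)$ with $b=(3|c|+1)/2$. It can then halve $b$ until it reaches an odd number $b'$, and move to $(0,(b'-1)/2)$. Since $0\le(b'-1)/2\le(3|c|-1)/4<|c|$, the result follows.
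\end{proof}

The level changes only when $c_n$ is odd, so we must bound the time for which $c_n$ can remain even. For $l\ge1$ put $\nu(l)=4+v_2(l)$. At most $M2^{-k}$ of the integers $1\le l\le M$ are divisible by $2^k$, and therefore
\begin{equation}\label{q:nu}
\sum_{l\le M}\nu(l)\le5M\quad\text{and}\quad\sum_{l\le M}\nu(l)^2\le CM.
\end{equation}

\begin{lemma}\label{l:green}
Let the chain start at any state of level $j\ge1$.
\begin{itemize}
\item[(i)] Up to time $\sigma$, the level observed at the times when it changes is a simple symmetric random walk, and $\sigma<\infty$ almost surely.
\item[(ii)] $\E\,\#\{n<\sigma\,:\,j_n=l\}\le2\min\{j,l\}\,\nu(l)$ for every $l\ge1$.
\item[(iii)] $\E\min\{\sigma,t\}\le21j\sqrt t$ for every $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a state $(l,c)$ with $l\ge1$ and $c$ even, and let $v=v_2(3^l-1)$. Then $1\le v\le2+v_2(l)$. The two possible next values of $c$ are $c/2$ and $(3c-(3^l-1))/2$. If $v_2(c)<v$, both have valuation $v_2(c)-1$. If $v_2(c)=v$, the first has valuation $v-1$. If $v_2(c)>v$, which includes $c=0$, the second has valuation $v-1$. So the valuation drops below $v$ after at most two steps on average. After at most $v-1$ further steps $c$ is odd, and the next step changes the level. Hence, from any state of level $l$, the expected time until the level changes is at most $v+2\le\nu(l)$.

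Each change from a positive level is $+1$ or $-1$ with equal probability, given the past. This proves (i). A simple random walk started at $j$ visits $l$ on average $2\min\{j,l\}$ times before it hits 0, which gives (ii).

For (iii), let $M=\lceil\sqrt t\,\rceil\le2\sqrt t$. If $j\ge M$, the bound is trivial. Otherwise the level reaches $M$ before 0 with probability $j/M$, and by (ii) and \eqref{q:nu},
\[ \E\min\{\sigma,t\}\le\E\,\#\{n<\sigma\,:\,j_n<M\}+\frac{tj}M\le10jM+j\sqrt t\le21j\sqrt t.\qedhere \]
\end{proof}

\subsection{Matching almost everywhere}
By Lemma~\ref{l:green} the chain keeps returning to level 0 until it is absorbed. To apply Lemma~\ref{l:reach} we need that $c_n$ is often small at these returns. Put $\lambda=\frac{19}{20}$ and
\[ V(j,c)=\lambda^j\sqrt{|c|\,3^{-j}},\qquad V_n=V(j_n,c_n). \]
The factor $\lambda^j$ makes the contribution of a long excursion summable.

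\begin{lemma}\label{l:drift}
For all $n\ge0$ we have $\E[V_{n+1}\mid\F_n]\le0.99\,V_n+\lambda^{j_n}1_{\{n<\tau\}}$.
\end{lemma}

\begin{proof}
For $n\ge\tau$ both sides vanish. Otherwise let $(j,c)$ be the current state, put $u=|c|3^{-j}$, and let $u'$ be the next value of this quantity. We use $\sqrt{s+t}\le\sqrt s+\sqrt t$ in each of three cases.

\vskip .1cm
\underline{Case 1:} $c$ is even. The level stays the same, and the two moves give $u'=\frac u2$ and $u'\le\frac{3u}2+\frac12$. So the conditional expectation is at most
\[ \tfrac12\Big(\sqrt{\tfrac12}+\sqrt{\tfrac32}\Big)V_n+\tfrac12\sqrt{\tfrac12}\,\lambda^j\le0.97\,V_n+\lambda^j. \]

\underline{Case 2:} $c$ is odd and $j\ge1$. Either the level goes up and $u'\le\frac u2+\frac1{18}$, or it goes down and $u'\le\frac{3u}2+\frac12$. The conditional expectation is at most
\[ \tfrac12\Big(\lambda\sqrt{\tfrac12}+\lambda^{-1}\sqrt{\tfrac32}\Big)V_n+\tfrac12\Big(\lambda\sqrt{\tfrac1{18}}+\lambda^{-1}\sqrt{\tfrac12}\Big)\lambda^j\le0.99\,V_n+\lambda^j. \]

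\underline{Case 3:} $c$ is odd and $j=0$. Both moves give $u'\le\frac u2+\frac16$, so $V_{n+1}\le0.71\,V_n+1$.
\end{proof}

\begin{prop}\label{p:returns}
For every initial state, $G:=\E\,\#\{n<\tau\,:\,j_n=0\}\le C(1+V_0)$.
\end{prop}

\begin{proof}
Let $G_t=\E\,\#\{n<\min\{\tau,t\}\,:\,j_n=0\}$, which is finite. By Lemma~\ref{l:green}(ii), the conditional expectation of the sum of $\lambda^{j_n}$ over an excursion, given the past at its start, is at most
\[ B=2\sum_{l\ge1}l\,\nu(l)\lambda^l<\infty. \]
Every excursion starts either at time 0 or just after a time $n<\tau$ at level 0. Summing the inequality of Lemma~\ref{l:drift} over $n<t$ therefore gives
\[ \frac1{100}\sum_{n<t}\E V_n\le V_0+\E\sum_{n<\min\{\tau,t\}}\lambda^{j_n}\le V_0+G_t+B(1+G_t). \]
Put $K=200(1+B)$. It follows that the expected number of times $n<t$ with $V_n>K$ is at most $\frac12(V_0+B+G_t)$.

There are only finitely many states $(0,c)$ with $0<V(0,c)\le K$. By Lemma~\ref{l:reach} there are absolute constants $\ell$ and $p>0$ such that from each of them the chain is absorbed within $\ell$ steps with probability at least $p$. The expected total number of visits to these states is then at most $\ell/p$. Hence
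\[ G_t\le\frac\ell p+\frac12(V_0+B+G_t), \]
so $G_t\le2\ell/p+V_0+B$. Now let $t\to\infty$.
\end{proof}

\begin{prop}\label{p:tail}
For every initial state $(j,c)$ and all $t\ge1$,
\[ \Pp(\tau>t)\le\frac C{\sqrt t}\Big(1+j+\sqrt{|c|\,3^{-j}}\Big). \]
\end{prop}

\begin{proof}
The times before $\tau$ consist of times at level 0 and of excursions. Apart from a possible initial excursion from level $j$, all excursions start at level 1, and their expected number is at most $G$. The function $\min\{\cdot,t\}$ is subadditive, so Lemma~\ref{l:green}(iii) gives
\[ t\,\Pp(\tau>t)\le\E\min\{\tau,t\}\le G+21\sqrt t\,(j+G). \]
The result follows from Proposition~\ref{p:returns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
Start the chain at $(0,1)$. Each set $\{\tau=m\}$ is a union of classes modulo $2^m$. So $\mathcal N=\{\tau=\infty\}$ is closed, and $\Pp(\mathcal N)=0$ by Proposition~\ref{p:tail}.

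If a positive integer $n$ lies in $\{\tau\le m\}$, then $\Col^k(n)=\Col^k(n+1)$ for $k=m+a_m(n)\le2m$. Thus $n\in\mathcal G$ as soon as $n\ge4^m$. The lower density of $\mathcal G$ is therefore at least $\Pp(\tau\le m)$ for every $m$, and so it equals 1.

It remains to find the dimension of $\mathcal N$ in the 2-adic metric. We have $j_1=1$. Let $\sigma'$ be the first time $n\ge1$ with $j_n=0$. Then $(j_{\min\{n,\sigma'\}})_{n\ge1}$ is a non-negative martingale of mean 1. So there is a Borel probability measure $\mu$ on $\Z_2$ whose restriction to $\F_n$ has density $j_{\min\{n,\sigma'\}}$ with respect to $\Pp$. It satisfies $\mu(\sigma'\le n)=0$ for all $n$, and hence $\mu(\mathcal N)=1$. It gives each class modulo $2^n$ mass at most $n2^{-n}$. By the mass distribution principle, $\mathcal N$ has Hausdorff dimension 1.
\end{proof}

\begin{remark}
Theorem~\ref{t:ae} fails if $3x+1$ is replaced by $qx+1$ for an odd $q\ge5$. The parities are again independent and fair, and the $n$-th iterate of $x$ is
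\[ \frac{q^{a_n(x)}}{2^n}\big(x+R_n(x)\big),\qquad\text{where }R_n(x)=\sum_{i<n}\varepsilon_i(x)\,2^iq^{-a_{i+1}(x)}. \]
Since $\sqrt q>2$, the law of large numbers shows that $R_n(x)$ increases to a finite real limit $R(x)$ almost surely. If $x$ and $x+d$ match at time $n$, then $d=R_n(x)-R_n(x+d)\le R(x)$. For large $d$ this has probability less than 1. But if $x$ and $x+1$ matched almost surely, then so would $x$ and $x+d$, by translation invariance and transitivity.
\end{remark}

\section{The frequency of equal parities}

To prove Theorem~\ref{t:asymp} we need the exact speed at which the level moves. For independent $x$ and $y$ the parities of the two orbits differ half of the time. Our pairs lie on a line $y=3^jx+c$, and we know little about $c$. We therefore look for an estimate that holds for most slopes and for all $c$ at once. For $t\ge3$ put
\[ f_t(x,y)=\frac1t\sum_{i<t}(-1)^{\varepsilon_i(x)+\varepsilon_i(y)}\quad\text{and}\quad\delta_t(j)=\max_{c\in\Z}\big|\E f_t(x,3^jx+c)\big|. \]
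The function $f_t$ depends only on $x$ and $y$ modulo $2^t$, so $\delta_t$ is periodic with period $2^{t-2}$, the order of 3 modulo $2^t$.

\begin{prop}\label{p:parity}
The mean of $\delta_t^2$ over a period is at most $5/\sqrt t$.
\end{prop}

\begin{proof}
Regard $g=f_t^2$ as a function on $(\Z/2^t\Z)^2$. For odd $b$ let $g^*(b)$ be the largest average of $g$ over a line $y=bx+c$. By Jensen's inequality, $\delta_t(j)^2\le g^*(3^j)$.

By Lemma~\ref{l:terras}, under the uniform measure on $(\Z/2^t\Z)^2$ the function $f_t$ is an average of $t$ independent fair signs. So the mean of $g^2=f_t^4$ is at most $3/t^2$. By Lemma~\ref{l:kakeya} and the Cauchy--Schwarz inequality, the mean of $g^*(b)$ over the odd residues $b$ is at most $\sqrt{3(t+1)}/t$. The powers of 3 form half of these residues. Hence the mean of $\delta_t^2$ is at most $2\sqrt{3(t+1)}/t\le5/\sqrt t$.
\end{proof}

The next proposition says that a long excursion behaves like that of a random walk with variance $\frac12$ per step.

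\begin{prop}\label{p:laplace}
Let the chain start at $(1,c)$. Then $\E[1-e^{-s\sigma}]=(2+o(1))\sqrt s$ as $s\downarrow0$, uniformly in $c\in\Z$.
\end{prop}

\begin{proof}
Let $0<s\le1$ and put
\[ \theta=2\sqrt s,\qquad M_n=e^{-\theta j_n-sn},\qquad\xi_n=(-1)^{c_n}=(-1)^{X_n+Y_n}. \]
By Lemma~\ref{l:green}(ii), \eqref{q:nu} and partial summation,
\begin{equation}\label{q:W}
\E\sum_{n<\sigma}M_n\le2\sum_{l\ge1}\nu(l)e^{-\theta l}\le\frac C\theta.
\end{equation}
The level moves exactly when $\xi_n=-1$. Since $\cosh\theta-1=2s+O(s^2)$, we have for $n<\sigma$ that
\[ \E[M_{n+1}\mid\F_n]=M_ne^{-s}\Big(1+\frac{1-\xi_n}2(\cosh\theta-1)\Big)=M_n\big(1-s\xi_n+O(s^2)\big). \]
We sum over $n<\sigma$, which is justified by \eqref{q:W} and $0\le M_n\le1$, and obtain
\begin{equation}\label{q:dynkin}
\E e^{-s\sigma}-e^{-\theta}=-sS+O(s^{3/2}),\qquad\text{where }S=\E\sum_{n<\sigma}M_n\xi_n.
\end{equation}
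So it suffices to show that $\theta S\to0$ uniformly in $c$.

Fix $t\ge3$ and let $0\le i<t$. The sums $\sum_{n<\sigma}M_n\xi_n$ and $\sum_{n<\sigma}M_{n+i}\xi_{n+i}$ differ by at most $2t$. The level changes by at most 1 in each step, so $M_{n+i}=M_n(1+O_t(\theta))$. Averaging over $i$ and using \eqref{q:W}, we get
\[ S=\E\sum_{n<\sigma}M_n\,\frac1t\sum_{i<t}\xi_{n+i}+O_t(1)=\E\sum_{n<\sigma}M_nf_t(X_n,Y_n)+O_t(1). \]
Given $\F_n$, the point $X_n$ has law $\Pp$ and $Y_n=3^{j_n}X_n+c_n$. Thus $|\E[f_t(X_n,Y_n)\mid\F_n]|\le\delta_t(j_n)$. By Lemma~\ref{l:green}(ii) and the Cauchy--Schwarz inequality,
\[ \theta|S|\le2\Big(\theta\sum_{l\ge1}\nu(l)^2e^{-\theta l}\Big)^{1/2}\Big(\theta\sum_{l\ge1}\delta_t(l)^2e^{-\theta l}\Big)^{1/2}+O_t(\theta). \]
The first bracket is bounded by \eqref{q:nu}. As $\theta\downarrow0$, the second tends to the mean of the periodic function $\delta_t^2$. Proposition~\ref{p:parity} now gives
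\[ \limsup_{s\downarrow0}\ \sup_{c}\ \theta|S|\le Ct^{-1/4}. \]
Since $t$ is arbitrary, this limit is 0. By \eqref{q:dynkin}, $\E[1-e^{-s\sigma}]=1-e^{-\theta}+o(\theta)=\theta+o(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asymp}]
Start the chain at $(0,d)$ and let $\kappa_d$ be the expected number of excursions. It is finite by Proposition~\ref{p:returns}. The chain cannot be absorbed without leaving level 0, because at that level a non-zero even $c$ moves to $c/2$ or $3c/2$. So $\kappa_d\ge1$.

Let $S_1<S_2<\cdots$ be the starting times of the excursions and $\sigma_1,\sigma_2,\ldots$ their lengths. Then
\[ 1-e^{-s\tau}=(1-e^{-s})\sum_{n<\tau,\ j_n=0}e^{-sn}+\sum_ie^{-sS_i}(1-e^{-s\sigma_i}). \]
The first term has expectation at most $sG$. For the second we apply the strong Markov property at each $S_i$ and Proposition~\ref{p:laplace}. Since $\E\sum_ie^{-sS_i}\to\kappa_d$ by monotone convergence, we find
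\[ \E[1-e^{-s\tau}]\sim2\kappa_d\sqrt s\qquad\text{as }s\downarrow0. \]
With $z=e^{-s}$ this reads
\[ \sum_{m\ge0}\Pp(\tau>m)z^m=\frac{1-\E z^\tau}{1-z}\sim\frac{2\kappa_d}{\sqrt{1-z}}\qquad\text{as }z\uparrow1. \]
Karamata's Tauberian theorem \cite[Section XIII.5]{Fel71} states that if $(q_m)$ is non-negative and monotone, $A,\rho>0$, and $\sum_m q_mz^m\sim A(1-z)^{-\rho}$ as $z\uparrow1$, then $q_m\sim Am^{\rho-1}/\Gamma(\rho)$. Taking $\rho=\frac12$ gives the theorem.
\end{proof}

\section{Matching on intervals of integers}

A union bound over the $H$ neighbouring pairs in $x,\ldots,x+H$ would give only $Q_m(H)\le CH/\sqrt m$. To replace $H$ by $L=\log_2(H+1)$, we first show that after $O(L)$ steps only $O(L)$ different orbits remain on average.

For $0\le i\le H$ we can write, in $\mathbb Q_2$,
\begin{equation}\label{q:offset}
T^n(x+i)=\frac{3^a}{2^n}\,x+w,\qquad a=a_n(x+i).
\end{equation}
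Here $w=i$ at time 0. An even step replaces $w$ by $w/2$ and an odd step replaces it by $(3w+1)/2$. So $w$ is a non-negative element of $\Z[\frac12]$, and the pair $(a,w)$ is $\F_n$-measurable. Two of the points $x+i$ match at time $n$ if and only if they give the same pair. Let $\mathcal A_n$ be the set of pairs that occur, and put
\[ Z_n=\#\mathcal A_n\quad\text{and}\quad\Phi_n=\sum_{(a,w)\in\mathcal A_n}\sqrt w. \]
If $(a,w)$ and $(a',w')$ lie in $\mathcal A_n$ and $a'\ge a$, then by \eqref{q:offset} the corresponding points $X$ and $X'$ satisfy
\begin{equation}\label{q:pair}
X'=3^{a'-a}X+c,\qquad c=w'-3^{a'-a}w\in\Z[\tfrac12]\cap\Z_2=\Z.
\end{equation}

\begin{prop}\label{p:few}
For $n_0=\lceil60L\rceil$ we have $\E[Z_{n_0}+\Phi_{n_0}]\le CL$.
\end{prop}

\begin{proof}
Given $\F_n$, each of the points $T^n(x+i)$ is even with probability $\frac12$. The merging of two pairs can only lower $\Phi_{n+1}$. So the computation in Case 1 of Lemma~\ref{l:drift} gives
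\[ \E[\Phi_{n+1}\mid\F_n]\le0.97\,\Phi_n+Z_n. \]
By \eqref{q:pair}, the values of $w$ that occur with the same $a$ differ by integers. Hence for each $a\in\{0,\ldots,n\}$ at most $10^4+1$ pairs have $w\le10^4$. Every other pair contributes more than 100 to $\Phi_n$. Therefore
\begin{equation}\label{q:Z}
Z_n\le(10^4+1)(n+1)+\frac{\Phi_n}{100}.
\end{equation}
Together these give $\E\Phi_{n+1}\le0.98\,\E\Phi_n+C(n+1)$, and so
\[ \E\Phi_n\le0.98^n\,\Phi_0+C(n+1). \]
Since $\Phi_0\le(H+1)^{3/2}=2^{3L/2}$ and $0.98^{60}<2^{-3/2}$, we get $\E\Phi_{n_0}\le CL$. The bound for $Z_{n_0}$ follows from \eqref{q:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:interval}]
We start with the upper bound. Note that $L\ge1$. If $m<2n_0$, then $L/\sqrt m$ is bounded below by an absolute constant and there is nothing to prove. So let $m\ge2n_0$.

Condition on $\F_{n_0}$ and list the elements of $\mathcal A_{n_0}$ as $(\alpha_1,w_1),\ldots,(\alpha_Z,w_Z)$ with $\alpha_1\le\cdots\le\alpha_Z$. By \eqref{q:pair}, the $k$-th and the $(k+1)$-st orbit continue as in Proposition~\ref{p:chain}, from a state $(j,c)$ with
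\[ j=\alpha_{k+1}-\alpha_k\quad\text{and}\quad|c|\,3^{-j}\le w_k+w_{k+1}. \]
When this chain is absorbed, the two orbits have met with the same total number of odd steps since time 0. So if all $Z-1$ chains are absorbed within $m-n_0$ steps, then $x,\ldots,x+H$ all match at time $m$. By Propositions~\ref{p:tail} and \ref{p:few},
\begin{align*}
Q_m(H)&\le\frac C{\sqrt{m-n_0}}\,\E\sum_{k<Z}\big(1+\alpha_{k+1}-\alpha_k+\sqrt{w_k}+\sqrt{w_{k+1}}\big)\\
&\le\frac C{\sqrt m}\,\E[Z_{n_0}+n_0+2\Phi_{n_0}]\le\frac{CL}{\sqrt m}.
\end{align*}

For the lower bound let $\ell=\lfloor L\rfloor$. Since $H+1\ge2^\ell$, one of the points $x,\ldots,x+H$ is congruent to 0 modulo $2^\ell$ and another is congruent to $-1$. The first $\ell$ steps of the former are all even and those of the latter are all odd. If $m\le\ell$, this shows that $Q_m(H)=1$.

If $m>\ell$, condition on $\F_\ell$. The two orbits continue from a state of level $\ell$, and they cannot match before the level reaches 0. The level changes at most $m$ times up to time $m$. Let $(W_k)$ be a simple symmetric random walk started at 0. By Lemma~\ref{l:green}(i) and the reflection principle,
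\[ Q_m(H)\ge\Pp\Big(\min_{k\le m}W_k>-\ell\Big)=\Pp(-\ell<W_m\le\ell). \]
By the standard estimates for the binomial distribution, the right-hand side is at least $C^{-1}\min\{1,\ell/\sqrt m\}$, and it tends to 1 as $\ell/\sqrt m\to\infty$. Since $\ell\ge L/2$, the proof is complete.
\end{proof}

\section{Runs of equal height}

Matching forces equal heights as long as it happens before the orbits can reach 1.

\begin{lemma}\label{l:height}
If two integers $n,n'\ge2^m$ match at time $m$, then $h(n)=h(n')$.
\end{lemma}

\begin{proof}
Put $k=m+a_m(n)=m+a_m(n')$, so that $\Col^k(n)=\Col^k(n')$. For $i<m$ we have $T^i(n)\ge2^{-i}n\ge2$. Each earlier iterate of $n$ under $\Col$ has the form $T^i(n)$ or $3T^i(n)+1$ with $i<m$, so none of them equals 1. The same holds for $n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:height}]
We may assume that $N\ge4$. Let $m=\lfloor\frac12\log_2N\rfloor$. By Theorem~\ref{t:interval}, the number of $n\le N$ for which $n,\ldots,n+H$ do not all match at time $m$ is at most
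\begin{equation}\label{q:count}
(N+2^m)\,Q_m(H)\le C\,\frac{N\log(H+1)}{\sqrt{\log N}}.
\end{equation}
By Lemma~\ref{l:height}, $h$ is constant on $\{n,\ldots,n+H\}$ for all other $n$ with $2^m\le n\le N$. There are at most $\sqrt N$ integers $n<2^m$, so the first statement follows.

For the second, choose $m$ with $Q_m(H)<1$ and an integer $r\ge2^m$ such that $r,\ldots,r+H$ all match at time $m$. Put $a=a_m(r)$ and $b=T^m(r)$. If $a\ge1$, then $b$ is not divisible by 3, because an odd step produces a number congruent to 2 modulo 3 and halving does not introduce a factor 3. Since 2 is a primitive root modulo every power of 3, there are infinitely many $q\ge0$ for which $b+3^aq$ is a power of 2. This is also true if $a=0$. For such $q$, the number $n=r+2^mq$ has finite height by \eqref{q:terras}. It lies in the class of $r$ modulo $2^m$, so $h(n)=\cdots=h(n+H)$ by Lemma~\ref{l:height}.
\end{proof}

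The same count shows that the integers that satisfy the $3x+1$ conjecture are evenly distributed over residue classes, although we do not know how many of them there are.

\begin{cor}
Let $A\subseteq\mathbb N$ be such that $n\in A$ if and only if $T(n)\in A$; for example, $A=\{n\,:\,h(n)<\infty\}$. Then for all $N,q\ge2$ and all $r$,
\[ \Big|\#\{n\in A\,:\,n\le N,\ n\equiv r\ (\mathrm{mod}\ q)\}-\frac1q\,\#\{n\in A\,:\,n\le N\}\Big|\le2+C\,\frac Nq\,\frac{\log q}{\sqrt{\log N}}. \]
\end{cor}

\begin{proof}
We may assume that $N\ge4$. Cut $\{1,\ldots,N\}$ into blocks of $q$ consecutive integers, the last of which may be incomplete. Each block contributes at most 1 to the difference in absolute value, and a complete block on which $1_A$ is constant contributes 0. Suppose that $1_A$ is not constant on a complete block other than the first. Then for each of the $q$ integers $n$ in the preceding block, the numbers $n,\ldots,n+2q$ do not all match. By \eqref{q:count} with $H=2q$, there are at most $CN\log q/(q\sqrt{\log N})$ such blocks.
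\end{proof}

\section*{Appendix A}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We prove the maximal inequality used in Proposition~\ref{p:parity}. It is the analogue over $\Z/2^t\Z$ of C\'ordoba's estimate \cite{Cor77}, and the proof follows Bourgain's Fourier argument \cite{Bou91}. Planar Kakeya estimates over such rings are known, see for example \cite{DH13}, and we claim no novelty for this lemma.

\begin{lemma}\label{l:kakeya}
Let $R=\Z/2^t\Z$ with $t\ge1$, and let $g:R^2\to\mathbb C$. For $b\in R^\times$ put
\[ g^*(b)=\max_{c\in R}\Big|\frac1{2^t}\sum_{x\in R}g(x,bx+c)\Big|. \]
Then
\[ \frac1{\#R^\times}\sum_{b\in R^\times}g^*(b)^2\le\frac{t+1}{4^t}\sum_{x,y\in R}|g(x,y)|^2. \]
\end{lemma}

\begin{proof}
Write $g(x,y)=\sum_{\xi,\eta\in R}\hat g(\xi,\eta)e^{2\pi i(\xi x+\eta y)/2^t}$. Averaging over the line $y=bx+c$ leaves only the terms with $\xi=-b\eta$, so
\[ g^*(b)\le\sum_{\eta\in R}|\hat g(-b\eta,\eta)|. \]
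For $0\le v\le t$ let $O_v$ be the set of elements of $R$ of additive order $2^v$. Two applications of the Cauchy--Schwarz inequality give
\[ g^*(b)^2\le(t+1)\sum_{v=0}^t\#O_v\sum_{\eta\in O_v}|\hat g(-b\eta,\eta)|^2. \]
The group $R^\times$ acts transitively on $O_v$. So for $\eta\in O_v$ and uniformly random $b\in R^\times$, the element $-b\eta$ is uniformly distributed on $O_v$. The mean of $g^*(b)^2$ is therefore at most
\[ (t+1)\sum_{v=0}^t\ \sum_{\xi,\eta\in O_v}|\hat g(\xi,\eta)|^2, \]
and the lemma follows from Parseval's identity.
\end{proof}

\end{document}
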